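\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\dif{{\mathord{{\rm d}}}}
\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mH{{\mathbb H}}
\def\mK{{\mathbb K}}\def\mN{{\mathbb N}}\def\mR{{\mathbb R}}
\def\mU{{\mathbb U}}\def\mX{{\mathbb X}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\<{\langle}\def\>{\rangle}
\def\e{\varepsilon}
\def\geq{\geqslant}\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}
\title[Stochastic Evolution Equations with Random Coercivity]
{On Stochastic Evolution Equations with Random Coercivity: a Short Proof by Convex Duality}
\author{Claude}
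\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of existence and uniqueness for monotone stochastic
evolution equations with random coercivity coefficients, as studied by X.~Zhang.
The solution comes from one application of convex duality, and no approximating
equation is solved. The necessary It\^o formula also receives a short proof.
We assume that the two coercivity terms are compatible, which is the case in all
of Zhang's applications. A counterexample shows that his theorem, which has no
such assumption, is false as stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a bounded open set $\cO\subset\mR^d$, an exponent $p\geq2$, and independent
real Brownian motions $w,\bar w$. Two model problems, both with zero boundary
values, are the porous medium equation
\begin{equation}\label{porous}
\dif u=|w_t|\,\Delta(|u|^{p-2}u)\,\dif t+\dif w_t
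\end{equation}
and the reaction diffusion equation
\begin{equation}\label{rea}
\dif u=\big(|w_t|\,\Delta u-|\bar w_t|\,|u|^{p-2}u\big)\dif t+\sqrt{|w_t|}\,u\,\dif w_t .
\end{equation}
Their coercivity coefficients are random, unbounded, and not bounded away from
zero. For problems of this kind Zhang stated an abstract existence and uniqueness
theorem \cite[Theorem 3.6]{Zh}. Its drift is a sum $A_1+A_2$, where $A_i$ acts on a
space $\mX_i$ and has its own coercivity coefficient $\lambda_i(t,\omega)$. This
theorem is our subject. The backward and functional equations of \cite{Zh} are
not revisited.

Let us describe the available proofs. The theory goes back to Pardoux \cite{Pa}
and Krylov-Rozovskii \cite{KR}. In \cite{KR}, and again in \cite{Zh}, one solves
Galerkin approximations by an existence theorem for finite dimensional monotone
It\^o equations, derives uniform estimates, and identifies the weak limits. In
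\cite{MSS}, Marinelli, Scarpa and Stefanelli gave a simpler proof for one space
and constant $\lambda_i$. They construct the resolvent of the drift by monotone
operator theory, solve Lipschitz equations in Hilbert space, and then take the
same weak limits. Both routes need the It\^o formula for the squared norm. In
Banach spaces this is proved by a delicate choice of time partitions
(cf.~\cite{KR,GK,GS}). For Hilbert spaces, Krylov \cite{Kr} found a short proof by
linear smoothing.

Our first aim is a short proof of the It\^o formula in reflexive spaces. We
truncate the supremum in $|x|^2=\sup_v(2\<v,x\>-|v|^2)$ to bounded convex sets.
This is a regularization of Moreau's type (compare \cite{SS}), and takes the
place of Krylov's smoothing. As in \cite{KR}, finite dimensional projections
identify the quadratic variation. This is carried out in Section 2.

The second aim is to prove existence without approximating the equation. We treat
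the solution, its drift and its diffusion coefficient as independent unknowns,
so that the equation becomes an affine constraint. Completing a square shows, by
duality, that a certain convex function is small at some point satisfying the
constraint, and Minty's trick shows that this point is a solution. No fixed point
theorem and no existence theorem for another equation is used. The convex function is
essentially that of Fitzpatrick \cite{Fi}, written with a quadratic form as in
Simons \cite{Si}. Simons-Z\u{a}linescu \cite{SZ} combined it with duality to prove
surjectivity of monotone operators. Convex functionals for evolution equations
originate with Brezis-Ekeland \cite{BE}. The closest stochastic works are
Gy\"ongy-Mart\'{\i}nez \cite{GM} and R\u{a}\c{s}canu-Rotenstein \cite{RR}, who
characterize solutions as minimizers, and Boroushaki-Ghoussoub \cite{BG}, who
construct solutions by self-dual calculus, starting from additive noise. Our
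contribution is a direct duality argument under the joint monotonicity condition
on drift and diffusion. The localization and exponential rescaling are those of
\cite{Zh}. This occupies Section 3.

The third aim is to correct the statement. As printed, \cite[Theorem 3.6]{Zh} is
false, and so is the It\^o formula \cite[Theorem 2.1]{Zh}, whose proof is only
sketched there. Section 4 gives a deterministic linear counterexample to both.
We therefore add a compatibility condition {\bf(H0)}, used only for the It\^o
formula. It is automatic if $\mX_1=\mX_2$, or if $\lambda_1$ and $\lambda_2$ are
comparable along each path. On the other hand, we allow all exponents $q_i>1$
instead of $q_i\geq2$, and we drop the assumptions
\begin{equation}\label{extra}
\lambda_0<c\,(\lambda_1\wedge\lambda_2),\qquad
\lambda_i\,e^{\frac{q_i-2}{2}\int_0^\cdot\lambda_0\dif s}\in L^1(\dif t\times\dif\mP),\quad i=1,2,
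\end{equation}
which \cite{Zh} imposes on the monotonicity coefficient $\lambda_0$.

Finally, Section 5 verifies {\bf(H0)}, with arbitrary $\lambda_1,\lambda_2$, for both
classes of equations treated in \cite[Section 6]{Zh}. These settings cover
Eq.(\ref{porous}) and Eq.(\ref{rea}).

\section{Framework and Preliminaries}

Let $\mX_1,\mX_2$ be separable reflexive Banach spaces, continuously embedded in a
separable Hilbert space $\mH$. Their norms are $\|\cdot\|_i$, and the dual norms are
$\|\cdot\|_{i*}$. We give $\mX:=\mX_1\cap\mX_2$ the norm $\|\cdot\|_1+\|\cdot\|_2$ and
suppose it dense in $\mX_1$, $\mX_2$ and $\mH$. Thus
$$
\mX\subset\mX_i\subset\mH\simeq\mH^*\subset\mX_i^*\subset\mX^*.
$$
The pairing $[\cdot,\cdot]$ of $\mX$ with $\mX^*$ extends the inner product
$\<\cdot,\cdot\>$ of $\mH$.

We work on $[0,T]$, on a filtered probability space $(\Omega,\cF,(\cF_t),\mP)$
satisfying the usual conditions, with progressive $\sigma$-field $\cM$. Let $W$ be
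a cylindrical Wiener process on a separable Hilbert space $\mU$. Both the norm of
$\mH$ and the Hilbert-Schmidt norm of $L_2(\mU,\mH)$ are written $|\cdot|$. The
variables $(t,\omega)$ are usually suppressed.

For $i=1,2$, fix $q_i>1$, put $p_i:=q_i/(q_i-1)$, and fix a progressive process
$\lambda_i\in L^1(\dif t\times\dif\mP)$ which is positive almost everywhere.
Young's inequality gives
\begin{equation}\label{Young}
rs\leq\lambda_ir^{q_i}+\lambda_i^{1-p_i}s^{p_i},\qquad r,s\geq0.
\end{equation}
The compatibility condition concerns only these data.
\begin{itemize}
\item[\bf(H0)] (Compatibility) There are bounded closed convex sets
$0\in K_1\subset K_2\subset\cdots$ in $\mX$, with union dense in $\mX$, whose
$\mH$-nearest point maps $P_n$ satisfy the following. For almost every $\omega$
there is $c(\omega)<\infty$ such that, for almost every $t$,
$$
\sum_{i=1,2}\lambda_i\|P_nx\|_i^{q_i}\leq c(\omega)\sum_{i=1,2}\lambda_i\|x\|_i^{q_i},
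\qquad x\in\mX,\ n\in\mN.
$$
\end{itemize}

\begin{lemma}\label{auto}
Condition {\bf(H0)} holds in each of the following cases:
\begin{itemize}
\item[(i)] almost surely, $\lambda_1/\lambda_2$ and $\lambda_2/\lambda_1$ are
essentially bounded on $[0,T]$;
\item[(ii)] $\mX_1=\mX_2$, with equivalent norms.
\end{itemize}
\end{lemma}
\begin{proof}
Take $K_n=\{\psi\leq n\}$, where $\psi(x)=\sum_i\|x\|_i^{q_i}$ in case (i) and
$\psi(x)=\|x\|_1$ in case (ii). Either $P_nx=x$ or $\psi(x)>n$. Hence
$\psi(P_nx)\leq\psi(x)$, which suffices.
\end{proof}

We turn to the It\^o formula. Besides the finite dimensional formula, we use only
the construction of stochastic integrals and of the quadratic variation $\<M\>$
for a continuous $\mH$-valued local martingale $M$.

\begin{theorem}\label{Ito}
Assume {\bf(H0)}. Let $\tau\leq T$ be a stopping time, $X_0$ an $\cF_0$-measurable
$\mH$-valued random variable, and $M$ a continuous $\mH$-valued local martingale with
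$M(0)=0$. Let $Y=Y_1+Y_2$ with $Y_i$ progressive and $\mX_i^*$-valued, and
$$
X(t)=X_0+\int_0^{t\wedge\tau}Y\dif s+M(t\wedge\tau).
$$
Suppose that almost surely $X(t)\in\mX$ for almost every $t\leq\tau$, and
\begin{equation}\label{class}
\sum_{i=1,2}\int_0^\tau\big(\lambda_i\|X\|_i^{q_i}+\lambda_i^{1-p_i}\|Y_i\|_{i*}^{p_i}\big)\dif t<\infty .
\end{equation}
Then almost surely $X$ is continuous in $\mH$, and for $t\leq\tau$
$$
|X(t)|^2=|X_0|^2+2\int_0^t[X,Y]\dif s+2\int_0^t\<X,\dif M\>+\<M\>(t).
$$
\end{theorem}
\begin{proof}
We may take $Y=0$ and $M$ constant after $\tau$. By (\ref{Young}) with $r=1$, the
paths of $Y$ are integrable, so $X$ is continuous in $\mX^*$. Set
$$
F_n(x):=\max_{v\in K_n}\big(2[v,x]-|v|^2\big),\qquad x\in\mX^*.
$$
Each $F_n$ is Lipschitz. By density, $0\leq F_n(x)\uparrow|x|^2$, where $|x|:=\infty$
for $x\notin\mH$. The maximizer exists by weak compactness and is unique by strict
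concavity. For $x\in\mH$ it is $P_nx$, and we use this notation for all $x\in\mX^*$.
Directly from the definition,
\begin{equation}\label{convex}
2[P_nx,y]\leq F_n(x+y)-F_n(x)\leq2[P_n(x+y),y].
\end{equation}
Optimality gives $[v-P_nx,x-P_nx]\leq0$ for $v\in K_n$. Adding two such
inequalities, we get
\begin{equation}\label{firm}
|P_nx-P_ny|^2\leq[P_nx-P_ny,x-y].
\end{equation}
Since $K_n$ is bounded in $\mX$, it follows that $t\mapsto P_nX(t)$ is continuous in
$\mH$, and hence weakly continuous in $\mX$. For $x\in\mH$ we also have
$|P_nx|\leq|x|$ and $P_nx\to x$ in $\mH$.

{\it(Step 1)} For $s<t$, write $I=\int_s^tY\dif r$ and $h=M(t)-M(s)$. Then
\begin{align*}
2[P_nX(s),I]&\leq F_n(X(t))-F_n(X(s))-2\<P_nX(s),h\>\\
&\leq2[P_nX(t),I]+2|h|^2.
\end{align*}
The lower bound is (\ref{convex}). For the upper bound, apply (\ref{convex}) from
$X(s)$ to $X(s)+h$ and from there to $X(t)$, and note that
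$|P_n(X(s)+h)-P_nX(s)|\leq|h|$ by (\ref{firm}). Put $L_n:=2\int_0^\cdot\<P_nX,\dif M\>$ and
$$
R_n(t):=F_n(X(t))-F_n(X_0)-2\int_0^t[P_nX,Y]\dif s-L_n(t).
$$
Sum the two bounds over partitions with mesh tending to zero. The terms with $I$
converge by dominated convergence, and those with $h$ converge in probability. As
$R_n$ is continuous, almost surely
\begin{equation}\label{rem}
0\leq R_n(t)-R_n(s)\leq2\big(\<M\>(t)-\<M\>(s)\big)\quad\text{for all }s\leq t.
\end{equation}

{\it(Step 2)} By (\ref{Young}), {\bf(H0)} and (\ref{class}), the progressive process
$g:=\sup_n|[P_nX,Y]|$ has integrable paths. With
$C:=|X_0|^2+2\int_0^\cdot g\,\dif s+2\<M\>$ we have $0\leq F_n(X)\leq C+L_n$. For $b>0$,
the process $b+L_n$, stopped as soon as $C\geq b$, is thus a nonnegative local
martingale. Its maximal inequality gives
$$
\mP\big(\sup\nolimits_tF_n(X(t))>r\big)\leq b/r+\mP(C(T)\geq b).
$$
Letting $n$, $r$ and $b$ tend to infinity in this order, we get
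$\sup_t|X(t)|<\infty$ almost surely. In particular $X$ is $\mH$-valued and weakly
continuous in $\mH$.

{\it(Step 3)} For almost every $t\leq\tau$, the sequence $P_nX(t)$ is bounded in
$\mX$ by {\bf(H0)}, so it converges to $X(t)$ weakly in $\mX$. By dominated
convergence,
$$
\int_0^\tau|[P_nX-X,Y]|\dif t+\int_0^\tau|P_nX-X|^2\dif\<M\>\to0\quad\text{a.s.}
$$
Hence along a subsequence, almost surely for all $t$, $R_n(t)$ tends to
$$
R(t):=|X(t)|^2-|X_0|^2-2\int_0^{t\wedge\tau}[X,Y]\dif s-2\int_0^t\<X,\dif M\>.
$$
So $R$ satisfies (\ref{rem}) and is continuous. Then $|X|$ is continuous, and
therefore $X$ is strongly continuous.

{\it(Step 4)} It remains to identify $R$. Choose an orthonormal basis
$(e_j)\subset\mX$ of $\mH$. The map $\Pi_kx:=\sum_{j\leq k}[e_j,x]e_j$ is bounded from
$\mX^*$ to $\mX$, so $X-\Pi_kX$ also satisfies the hypotheses of the theorem. By Step 3,
its remainder $R^k$ lies between $0$ and $2\<M-\Pi_kM\>$. Orthogonality and the
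finite dimensional It\^o formula for $|\Pi_kX|^2$ give $R=\<\Pi_kM\>+R^k$. Letting
$k\to\infty$ yields $R=\<M\>$.
\end{proof}

The coefficients of our equation are progressively measurable maps
$$
A_i:[0,T]\times\Omega\times\mX_i\to\mX_i^*,\qquad
B:[0,T]\times\Omega\times\mX\to L_2(\mU,\mH),
$$
and $A:=A_1+A_2$. We are given nonnegative functions
$\lambda_0,\lambda_3,\xi\in L^1(\dif t\times\dif\mP)$ and
$\eta_i\in L^{p_i}(\dif t\times\dif\mP)$, and a constant $c_A$. All four
$\lambda_j$ are progressive, as is implicit in \cite{Zh}. For all $(t,\omega)$ and
$x,y,z\in\mX$ we require:
\begin{itemize}
\item[\bf(H1)] (Hemicontinuity) $\e\mapsto[x,A(y+\e z)]$ is continuous on $[0,1]$.
\item[\bf(H2)] (Weak monotonicity)
$$2[x-y,A(x)-A(y)]+|B(x)-B(y)|^2\leq\lambda_0|x-y|^2.$$
\item[\bf(H3)] (Weak coercivity)
$$2[x,A(x)]+|B(x)|^2\leq-\sum_{i=1,2}\lambda_i\|x\|_i^{q_i}+\lambda_3|x|^2+\xi.$$
\item[\bf(H4)] (Boundedness)
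$\|A_i(x)\|_{i*}\leq\eta_i\lambda_i^{1/q_i}+c_A\lambda_i\|x\|_i^{q_i-1}$ for $i=1,2$.
\end{itemize}

\begin{remark}
Put $a:=1+\lambda_0+\lambda_3$ and $\varphi(x):=a|x|^2+\sum_i\lambda_i\|x\|_i^{q_i}$.
For a constant $c$,
\begin{equation}\label{growth}
\sum_{i=1,2}\lambda_i^{1-p_i}\|A_i(x)\|_{i*}^{p_i}+|B(x)|^2
\leq c\big(\varphi(x)+\xi+\eta_1^{p_1}+\eta_2^{p_2}\big).
\end{equation}
For the terms with $A_i$ this is {\bf(H4)}. For $B$ it then follows from {\bf(H3)}
and (\ref{Young}).
\end{remark}

Our only existence principle is the following standard form of Lagrange duality.

\begin{lemma}\label{dual}
Let $\mK$ be a reflexive Banach space, and let $J:\mK\to(-\infty,\infty]$ be convex and
lower semicontinuous, with $J(u)\to\infty$ as $\|u\|\to\infty$. Let $\cL$ be a vector
space of continuous affine functions on $\mK$, and $\kappa\in\mR$. If
$\inf_\mK(J-\ell)\leq\kappa$ for each $\ell\in\cL$, then some $u\in\mK$ satisfies
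$J(u)\leq\kappa$ and $\ell(u)=0$ for all $\ell\in\cL$.
\end{lemma}
\begin{proof}
The sublevel sets of $J$ are weakly compact, so it suffices to treat finitely many
functions $L=(\ell_1,\dots,\ell_k)$. The function $h(y):=\inf\{J(u):L(u)=y\}$ on
$\mR^k$ is proper and convex. The infimum is attained when finite, so the sets
$\{h\leq r\}=L(\{J\leq r\})$ are compact, and $h$ is lower semicontinuous. Hence $h$ is
the supremum of its affine minorants, and
$$
h(0)=\sup_{z\in\mR^k}\inf_{y\in\mR^k}\big(h(y)-z\cdot y\big)
=\sup_{z\in\mR^k}\inf_\mK(J-z\cdot L)\leq\kappa.
$$
\end{proof}

\section{Stochastic Evolution Equations in Banach Spaces}

Given $X_0\in L^2(\Omega,\cF_0,\mP;\mH)$, the problem to be solved is
\begin{equation}\label{Eq}
\dif X(t)=A(t,X(t))\dif t+B(t,X(t))\dif W(t),\qquad X(0)=X_0.
\end{equation}

Fix $m\in\mN$ and set
$$
\tau=\tau_m:=T\wedge\inf\Big\{t:\int_0^ta\,\dif s\geq m\Big\},\qquad
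\gamma(t):=\exp\int_0^{t\wedge\tau}a\,\dif s\in[1,e^m].
$$
Let $\tilde A_i(x):=\gamma^{-1}A_i(\gamma x)$, $\tilde A:=\tilde A_1+\tilde A_2$ and
$\tilde B(x):=\gamma^{-1}B(\gamma x)$. Define a measure $\mu$ on $\cM$ by
$\mu(g):=\mE\int_0^\tau g\,\dif t$.

Let $\mK_0$ consist of the progressive $\mX$-valued processes $X$ with
$\mu(\varphi(X))<\infty$. We norm it as the closed diagonal subspace of
$L^2(a\mu;\mH)\times\prod_iL^{q_i}(\lambda_i\mu;\mX_i)$. Then
$$
\mK:=L^2(\Omega,\cF_T;\mH)\times\mK_0\times
\prod_{i=1,2}L^{p_i}(\lambda_i^{1-p_i}\mu;\mX_i^*)\times L^2(\mu;L_2(\mU,\mH))
$$
is reflexive. Its elements are written $u=(\zeta,X,Y_1,Y_2,Z)$, with $Y:=Y_1+Y_2$.
They represent a terminal value, a path, a drift and a diffusion coefficient. On
$\mK$ we have the continuous quadratic form
$$
Q(u):=\mE|\zeta|^2+\mu\big(2a|X|^2-2[X,Y]-|Z|^2\big).
$$
The coefficients enter through their graph
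$$
\cG:=\big\{(\zeta,\Phi,\tilde A_1(\Phi),\tilde A_2(\Phi),\tilde B(\Phi)):
\zeta\in L^2(\Omega,\cF_T;\mH),\ \Phi\in\mK_0\big\}.
$$

\begin{lemma}\label{graph}
We have $\cG\subset\mK$, and there are $c_1,c_2>0$ such that
$$
Q(v-v')\geq0,\qquad Q(v)\geq c_1\|v\|_\mK-c_2\qquad\text{for all }v,v'\in\cG.
$$
\end{lemma}
\begin{proof}
By (\ref{growth}), the bounds on $\gamma$, and the inequality $r\leq1+r^q$ for $q\geq1$,
$$
\|v\|_\mK\leq c\big(1+\mE|\zeta|^2+\mu(\varphi(\Phi))\big).
$$
The pair $(\tilde A,\tilde B)$ satisfies {\bf(H2)} and $\lambda_0\leq2a$, which gives
the first inequality. Since $\gamma^{q_i-2}\geq e^{-m}$, {\bf(H3)} gives
$Q(v)\geq\mE|\zeta|^2+e^{-m}\mu(\varphi(\Phi))-\mE\int_0^T\xi\,\dif t$, and the second
inequality follows.
\end{proof}

\begin{definition}\label{def}
A solution of Eq.(\ref{Eq}) is a continuous adapted $\mH$-valued process $X$ with the
following properties. Almost surely,
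$X\in\bigcap_iL^{q_i}([0,T],\lambda_i\dif t;\mX_i)$, and in $\mX^*$
$$
X(t)=X_0+\int_0^tA(s,X(s))\dif s+\int_0^tB(s,X(s))\dif W(s),\qquad t\in[0,T].
$$
Solutions on $[0,\tau]$ are defined by putting $\tau$ in place of $T$.
\end{definition}

The integrals exist by (\ref{growth}). Here is the main theorem.

\begin{theorem}\label{main}
Under {\bf(H0)}-{\bf(H4)}, Eq.(\ref{Eq}) has exactly one solution for each
$X_0\in L^2(\Omega,\cF_0,\mP;\mH)$.
\end{theorem}
\begin{proof}
Almost surely $\tau_m=T$ for all large $m$. So it is enough to prove existence and
uniqueness on $[0,\tau]$ for each fixed $m$. The resulting solutions agree on common
intervals and patch together.

\medskip(Uniqueness)

Let $X,X'$ be two solutions. By (\ref{growth}), Theorem \ref{Ito} applies to $X-X'$.
By {\bf(H2)}, the process $e^{-\int_0^t\lambda_0\dif s}|X(t)-X'(t)|^2$ is then bounded
above by a continuous local martingale starting at $0$. This local martingale is
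nonnegative, so it vanishes.

\medskip(Existence)

Let $\kappa:=\mE|X_0|^2$ and
$$
J(u):=\max\Big\{c_1\|u\|_\mK-c_2,\ \sup_{v\in\cG}\big(Q(u)-Q(u-v)\big)\Big\}.
$$
Each function $u\mapsto Q(u)-Q(u-v)$ is continuous and affine, so $J$ has the
properties required in Lemma \ref{dual}. Lemma \ref{graph} says that
\begin{equation}\label{JQ}
J\leq Q\quad\text{on }\cG.
\end{equation}
To each $u\in\mK$ we attach the processes
$$
M(t):=X_0+\int_0^{t\wedge\tau}Z\dif W,\qquad
S(t):=M(t)+\int_0^{t\wedge\tau}(Y-aX)\dif s.
$$
By H\"older's inequality, $u\mapsto Y-aX$ is bounded from $\mK$ to $L^1(\mu;\mX^*)$.

{\it(Step 1)} We find $u\in\mK$ such that
\begin{equation}\label{goal}
J(u)\leq\kappa,\qquad\zeta=S(T)\ \text{a.s.},\qquad X=S\ \ \mu\text{-a.e.}
\end{equation}
Consider pairs $(N,f)$, where $N$ is a bounded c\`adl\`ag martingale, $f$ is a bounded
progressive process, and both take values in some finite dimensional subspace of
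$\mX$. Put $\Psi(t):=N(t)+\int_0^{t\wedge\tau}f\dif s$ and
$$
\ell(u):=2\mE[\Psi(T),\zeta-S(T)]-2\mu([f,X-S]).
$$
These functions form a vector space $\cL$ of continuous affine functions on $\mK$.
Suppose that they all vanish at $u$. Taking $f=0$ and $N(t)=\mP(\Gamma|\cF_t)x$, with
$\Gamma\in\cF_T$ and $x\in\mX$, gives $\zeta=S(T)$. Taking next $N=0$ and $f=1_\Gamma x$
with $\Gamma\in\cM$ gives $X=S$. By Lemma \ref{dual}, we therefore only need to find, for
each $\ell\in\cL$, one point at which $J-\ell\leq\kappa$.

The test process itself supplies this point. As $\Psi$ is bounded in $\mX$, there is
$u\in\cG$ with $\zeta=\Psi(T)$ and $X=\Psi$. Fubini's theorem and the martingale
property of $N$ and $M$ give
\begin{align*}
\mE|\Psi(T)|^2&=2\mu(\<f,\Psi\>)+\mE|N(T)|^2,\\
\mE[\Psi(T),S(T)]&=\mu\big([f,S]+[\Psi,Y-a\Psi]\big)+\mE\<N(T),M(T)\>.
\end{align*}
Since $\mE|M(T)|^2=\kappa+\mu(|Z|^2)$, we obtain
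\begin{align*}
\ell(u)&=\mE|\Psi(T)|^2-2\mu([\Psi,Y-a\Psi])+\mE|N(T)|^2-2\mE\<N(T),M(T)\>\\
&=Q(u)-\kappa+\mE|N(T)-M(T)|^2.
\end{align*}
By (\ref{JQ}), $J(u)-\ell(u)\leq\kappa$, as needed.

{\it(Step 2)} From now on $u$ is a point satisfying (\ref{goal}). We claim that
$Q(u)=\kappa$. Since $X=S$ holds $\mu$-a.e., the product rule gives
\begin{equation}\label{gS}
\gamma(t)S(t)=X_0+\int_0^{t\wedge\tau}\gamma Y\dif s+\int_0^{t\wedge\tau}\gamma Z\dif W.
\end{equation}
Apply Theorem \ref{Ito} to $\gamma S$ and multiply by $\gamma^{-2}$. This shows that $S$
is continuous in $\mH$ and that, with $L(t):=2\int_0^{t\wedge\tau}\<S,Z\dif W\>$,
\begin{equation}\label{energy}
|S(t)|^2=|X_0|^2+\int_0^{t\wedge\tau}\big(2[X,Y]+|Z|^2-2a|X|^2\big)\dif s+L(t).
\end{equation}
The integrand belongs to $L^1(\mu)$. Let $\sigma\leq T$ be a stopping time up to which $L$
is bounded. The inequalities of Davis and Young, followed by (\ref{energy}), give
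$$
\mE\sup_{t\leq\sigma}|L|\leq\tfrac12\mE\sup_{t\leq\sigma}|S|^2+c\,\mu(|Z|^2)
\leq\tfrac12\mE\sup_{t\leq\sigma}|L|+c',
$$
with $c'$ independent of $\sigma$. So $L$ is a martingale, and taking expectations in
(\ref{energy}) at $t=T$ proves the claim.

{\it(Step 3)} We now have $J(u)\leq Q(u)$, so $Q(u-v)\geq0$ for every $v\in\cG$.
Choosing $v$ with the same first component as $u$, we get
$$
\mu\big(2[X-\Phi,Y-\tilde A(\Phi)]+|Z-\tilde B(\Phi)|^2\big)
\leq2\mu\big(a|X-\Phi|^2\big),\qquad\Phi\in\mK_0.
$$
The choice $\Phi=X$ gives $Z=\tilde B(X)$. Next take $\Phi=X-\e\phi$, with $\phi$ bounded,
progressive and $\mX$-valued. Discard the square on the left, divide by $\e$, and let
$\e\downarrow0$. By {\bf(H1)}, {\bf(H4)} and dominated convergence,
$\mu([\phi,Y-\tilde A(X)])\leq0$. As $\phi$ is arbitrary, $Y=\tilde A(X)$.

Thus $\gamma Y=A(\gamma S)$ and $\gamma Z=B(\gamma S)$ hold $\mu$-a.e. By (\ref{gS}),
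$\gamma S$ solves Eq.(\ref{Eq}) on $[0,\tau]$.
\end{proof}

\begin{remark}
This section uses {\bf(H0)} only through Theorem \ref{Ito}. So the proof works under
{\bf(H1)}-{\bf(H4)} for any spaces, exponents and weights for which that It\^o formula
is valid.
\end{remark}

\section{A Counterexample without Compatibility}

We show here that {\bf(H0)} cannot simply be deleted.

\begin{proposition}\label{counter}
There are Hilbert spaces $\mX_1,\mX_2,\mH$ and deterministic affine operators $A_1,A_2$
such that {\bf(H1)}-{\bf(H4)} and (\ref{extra}) hold with $T=2$, $q_1=q_2=2$ and $B=0$,
but Eq.(\ref{Eq}) has no solution for some $X_0\in\mX$.
\end{proposition}
\begin{proof}
We build a path which rotates through infinitely many orthogonal directions before
time $1$ and nevertheless satisfies (\ref{class}).

{\it(Step 1: the vertices)} Let $e_1,f_1,e_2,f_2,\dots$ be orthonormal. Divide $\mN$
into consecutive blocks $I_1,I_2,\dots$, where $I_n$ has $n^2+1$ elements. For
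$k=\min I_n+l$ with $0\leq l\leq n^2$, set
$$
y_k:=\cos\frac{\pi l}{2n^2}\,e_n+\sin\frac{\pi l}{2n^2}\,e_{n+1},\qquad
x_k:=y_k+2^{-k}f_k.
$$
Let $\mH$ be the closed span of the $x_k$. The sequence $(x_k)$ does not converge in
$\mH$. We have $y_{k+1}=y_k$ when $k$ ends a block, so $\sum_k|y_{k+1}-y_k|^2<\infty$. The
numbers $b_{jk}:=\<x_j,x_{k+1}-x_k\>$ have two properties.
\begin{itemize}
\item[(a)] If $j\in\{k,k+1\}$, then $|b_{jk}|\leq\frac12|y_{k+1}-y_k|^2+4^{-k}$.
\item[(b)] Otherwise $|b_{jk}|\leq2$, and $b_{jk}=0$ unless $k,k+1$ lie in one block
and $j$ lies in that block or an adjacent one.
\end{itemize}

{\it(Step 2: the spaces)} Enumerate $\mN$ in two ways:
\begin{align*}
&I_2,I_1,I_4,I_3,I_6,I_5,\dots&&\text{with each block in increasing order},\\
&I_1,I_3,I_2,I_5,I_4,\dots&&\text{with each block in decreasing order}.
\end{align*}
Let $r_i(j)$ be the position of $j$ in the $i$-th list. Two distinct indices from the
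same block, or from adjacent blocks, occur in opposite orders in the two lists. Also,
if $k,k+1$ lie in one block, they are neighbours in both lists. So whenever
$b_{jk}\neq0$, we can choose $i=i(j,k)$ such that
\begin{equation}\label{later}
r_i(j)\geq r_i(k)\vee r_i(k+1).
\end{equation}

Put $\rho_i(j):=2^{r_i(j)^2}$. Let $\mX_i$ be the Hilbert space of sums
$x=\sum_j\alpha_jx_j$ with $\|x\|_i^2:=\sum_j\rho_i(j)^2\alpha_j^2<\infty$. It embeds in
$\mH$ continuously because $\sum_j\rho_i(j)^{-2}<\infty$, and injectively because
$\alpha_j=2^j\<x,f_j\>$. Finite sums are dense in $\mX_1$, $\mX_2$ and $\mH$, so we are in
the framework of Section 2.

Define $d_{ik}\in\mX_i^*$ by the finite sum
$[x,d_{ik}]:=\sum_{j:\,i(j,k)=i}b_{jk}\alpha_j$. Then
$$
x_{k+1}-x_k=d_{1k}+d_{2k}\quad\text{in }\mX^*.
$$
Let $m_{ik}:=\rho_i(k)\vee\rho_i(k+1)$ and $\delta_k:=\sum_im_{ik}\|d_{ik}\|_{i*}>0$. We have
$\|d_{ik}\|_{i*}\leq\sum_{j:\,i(j,k)=i}|b_{jk}|/\rho_i(j)$. Inequality (\ref{later}) is
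strict in case (b), and for fixed $i$ its right side takes each value for at most two
$k$. Hence, using (a),
$$
\sum_k\delta_k\leq\sum_k\big(|b_{kk}|+|b_{k+1,k}|\big)+8\sum_{1\leq r<s}2^{r^2-s^2}<\infty.
$$

{\it(Step 3: the equation)} Let $t_k:=1-2^{1-k}$. On $[t_k,t_{k+1})$, which has length
$2^{-k}$, let $x(t)$ move affinely from $x_k$ to $x_{k+1}$, and put
$$
Y_i(t):=2^kd_{ik},\qquad\lambda_i(t):=2^k\delta_km_{ik}^{-2}.
$$
On $[1,2]$ put $x(t)=0$, $Y_i=0$ and $\lambda_i=1$. Then $x'=Y_1+Y_2$ a.e.\ on $[0,1)$. Each of
$\lambda_i$, $\lambda_i\|x(\cdot)\|_i^2$ and $\lambda_i^{-1}\|Y_i\|_{i*}^2$ has integral at most
$\delta_k$ over $[t_k,t_{k+1})$. So all three are integrable on $[0,2]$. Define
$$
[v,A_i(t,z)]:=[v,Y_i(t)]-\lambda_i(t)\<v,z-x(t)\>_{\mX_i}.
$$
These operators are continuous and dissipative. Thus {\bf(H1)}, {\bf(H2)} and
(\ref{extra}) hold with $\lambda_0=\lambda_1\wedge\lambda_2$. Condition {\bf(H4)} holds with
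$c_A=1$ and
$$
\eta_i:=\lambda_i^{-1/2}\|Y_i\|_{i*}+\lambda_i^{1/2}\|x(\cdot)\|_i\in L^2(0,2).
$$
Moreover $2[z,A_i(z)]\leq-\lambda_i\|z\|_i^2+\eta_i^2$, which gives {\bf(H3)} with
$\lambda_3=1$ and $\xi=1+\eta_1^2+\eta_2^2$.

On each $[0,t_k]$ the path $x(\cdot)$ solves Eq.(\ref{Eq}) with $X_0=x_1$. It is the only
solution there, by Lemma \ref{auto}(i) and Theorem \ref{main}. A solution $X$ on $[0,2]$
would therefore have $X(t_k)=x_k$ for all $k$, and could not be continuous in $\mH$ at
$t=1$.
\end{proof}

\begin{remark}
Since $x_k\to0$ weakly, $x(t)=x_1+\int_0^t(Y_1+Y_2)\dif s$ on all of $[0,2]$. So the same
path contradicts \cite[Theorem 2.1]{Zh}. The formula of \cite{GS} is not affected, since
it uses one measure for all the spaces.

The estimates above persist if $\rho_1(j)$ is multiplied by
$\max\{\rho_2(l):r_1(l)\leq r_1(j)\}$. Then $\lambda_1\leq\lambda_2$ and $\mX_1\subset\mX_2$. Thus
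neither case of Lemma \ref{auto} can be relaxed to a one-sided comparison.
\end{remark}

\section{Applications}

We check that {\bf(H0)} imposes no restriction in the two settings of
\cite[Section 6]{Zh}. Throughout, $\cO\subset\mR^d$ is bounded and open.

\subsection{Porous Medium Equations}

Here $\mX_1=\mX_2=L^p(\cO)$ and $\mH=W^{-1,2}(\cO)$, so Lemma \ref{auto}(ii) applies. For
Eq.(\ref{porous}), $B$ is constant and we take
$$
[v,A_i(u)]=-\tfrac12|w_t|\int_\cO|u|^{p-2}uv\,\dif x,\qquad i=1,2.
$$
Then {\bf(H1)}-{\bf(H4)} hold with $q_i=p$, $\lambda_1=\lambda_2=|w_t|$, $\xi=|B|^2$ and
$\lambda_0=\lambda_3=\eta_i=0$.

\subsection{Reaction Diffusion Equations}

Here $\mH=L^2(\cO)$, $\mX_1=W_0^{1,q_1}(\cO)$ with norm $\|\nabla u\|_{L^{q_1}}$, and
$\mX_2=L^{q_2}(\cO)$, where $q_1,q_2\geq2$.

\begin{proposition}
For these spaces, {\bf(H0)} holds for arbitrary $\lambda_1,\lambda_2$.
\end{proposition}
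\begin{proof}
Let $K_n:=\{v\in\mX:\|v\|_1\leq n,\ \|v\|_{L^\infty}\leq n\}$. These sets are bounded, closed
and convex, and truncation shows that their union is dense. For $u\in\mX$ and $v=P_nu$ we
prove that $\|v\|_i\leq\|u\|_i$, $i=1,2$.

If $\|u\|_1\geq n$, the case $i=1$ is clear. Otherwise the truncation of $u$ at $\pm n$ lies
in $K_n$. It is therefore equal to $v$, and again $\|v\|_1\leq\|u\|_1$.

Let $\beta(r):=|r|^{q_2-2}r$. For small $\e>0$, the map $r\mapsto r-\e\beta(r)$ fixes $0$ and is
$1$-Lipschitz on $[-n,n]$, so $v-\e\beta(v)\in K_n$. Optimality of $v$ gives
$\<\beta(v),u-v\>\geq0$. By H\"older's inequality,
$\|v\|_2^{q_2}\leq\|v\|_2^{q_2-1}\|u\|_2$, which is the case $i=2$.
\end{proof}

For Eq.(\ref{rea}), take $A_1(u)=|w_t|\Delta u$, $A_2(u)=-|\bar w_t||u|^{p-2}u$ and
$B(u)=\sqrt{|w_t|}\,u$. Then {\bf(H1)}-{\bf(H4)} hold with $q_1=2$, $q_2=p$,
$\lambda_0=\lambda_1=\lambda_3=|w_t|$, $\lambda_2=|\bar w_t|$ and $\xi=\eta_i=0$. Theorem \ref{main} thus
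gives a unique solution of each of the two model problems.

\end{document}
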